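\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Second Chern--Einstein structures]
{Second Chern--Einstein structures\\ on almost complex manifolds}
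\author{Claude}
\date{Autonomous unpublished manuscript}
\frenchspacing

\begin{abstract}
We prove that every closed almost complex manifold of real dimension at least
four carries second Chern--Einstein structures with any given Einstein
constant, and that these are $C^0$-dense among almost Hermitian structures.
In dimension four the fundamental form can be fixed beforehand, if the
Einstein factor is allowed to vary. In particular, every closed symplectic
$4$-manifold has a compatible metric whose Ricci tensor has pure-trace
$J$-invariant part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A Hermitian connection with torsion has more than one Ricci tensor, and each
of them comes with an Einstein equation. On an almost Hermitian manifold
$(M^{2n},g,J)$ with fundamental form $\omega$, the curvature of the Chern
connection is a two-form with values in skew-Hermitian endomorphisms. Its
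trace represents the first Chern class, so the first Einstein equation is
constrained by cohomology. Contracting the form indices with $\omega$ gives
instead a Hermitian endomorphism $r$ of $TM$. The structure is called
\emph{second Chern--Einstein} if
\begin{equation}\label{eq:sce}
r=\lambda\,\Id
\end{equation}
for some function $\lambda$, the Einstein factor.

For integrable $J$, equation \eqref{eq:sce} is very restrictive. Gauduchon
and Ivanov \cite{GI} proved that a solution on a compact complex surface is
either conformally K\"ahler--Einstein or lives on a Hopf surface. Yang
\cite{Yang} showed that a compact K\"ahler manifold carrying a Hermitian
metric with $r>0$ is rationally connected. Examples and further obstructions
are found in \cite{Podesta,ACS}, and the equation is closely related to the
static points of the flows in \cite{ST}. The non-integrable problem was taken
up by Barbaro and Lejmi \cite{BL}, who studied it in dimension four, notably
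for locally conformally symplectic and almost abelian structures. Lejmi and
Shen \cite{LS} obtained almost K\"ahler solutions from plane-fronted waves.
These solutions all come from special Ans\"atze, and to our knowledge it has
remained open which closed manifolds carry one.

We answer this question here: an almost complex structure is all that is
needed. Throughout, manifolds are connected and structures are smooth.

\begin{teo}\label{main}
Let $(M,g_0,J_0)$ be a closed almost Hermitian manifold of dimension
$2n\geq4$, and let $\lambda$ be any smooth function on $M$, for instance any
real constant. Then every $C^0$-neighbourhood of $(g_0,J_0)$ contains an
almost Hermitian structure with $r=\lambda\,\Id$.
\end{teo}

Thus each homotopy class of almost complex structures contains solutions with
positive, zero and negative Einstein constant. This applies equally to tori,
to $S^6$, and to almost complex $4$-manifolds with no complex structure.

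In dimension four one can do without changing the fundamental form.

\begin{teo}\label{main4}
Let $\omega$ be a non-degenerate two-form on a closed $4$-manifold. The
$\omega$-compatible almost complex structures that are second
Chern--Einstein are $C^0$-dense among all $\omega$-compatible ones. If
$d\omega=0$, the corresponding almost K\"ahler metrics satisfy
\begin{equation}\label{eq:half}
\Ric(X,X)+\Ric(JX,JX)=\tfrac{s}{2}\,g(X,X),\qquad X\in TM,
\end{equation}
where $\Ric$ and $s$ are the Riemannian Ricci and scalar curvatures.
\end{teo}

So every closed symplectic $4$-manifold is second Chern--Einstein for some
compatible metric. Here the Einstein factor is a function. We do not prove
that it can be made constant with $\omega$ fixed, nor do we treat a fixed
$\omega$ in higher dimensions; see section \ref{sec:four}.

The starting point is the paper of Chiossi and Nagy \cite{CN}. They split the
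curvature of the canonical Hermitian connection of a $4$-manifold into
Riemannian pieces and a first Chern form, in which the torsion enters
algebraically, and they use this to find structures whose curvature is
`small'. Two families appear there: flat metrics with an almost complex
structure depending on one variable \cite[theorem 5.1]{CN}, and products
$\R^2\times\Sigma$ where the complex structure of the plane is twisted by a
disc-valued function \cite[section 5.3]{CN}. In section \ref{sec:one} we show
that, for suitable one-variable versions of these families, the second
derivatives drop out of $r$. What remains is a quadratic expression in the
torsion, whose values fill a half-space. Small and rapidly oscillating copies
of these models can therefore move $r$ by a finite amount.

Section \ref{sec:osc} turns this into exact smooth solutions, by means of an
existence theorem for underdetermined elliptic systems. Several of its
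ingredients are classical. Removing a defect by oscillations is the method of
Nash \cite{Nash} and Gromov \cite{Gromov}, and the averaged quadratic term is
the analogue of back-reaction in relativity \cite{Burnett}. Corrections are
taken in the image of the adjoint linearisation, as in \cite{FM}, and an
elliptic operator is used to avoid a loss of derivatives, in the spirit of
\cite{Gunther}. Earlier flexibility results for the scalar curvature are due
to Lohkamp \cite{Lohkamp} and, for almost K\"ahler metrics, to Kim and Sung
\cite{KS}.

\section{The curvature of the Chern connection}\label{sec:chern}

\noindent
Let $(M^{2n},g,J)$ be almost Hermitian and $\omega=g(J\cdot,\cdot)$. A unitary
coframe is a column $\theta=(\theta^1,\dots,\theta^n)^T$ of local
$(1,0)$-forms with $\omega=i\sum_k\theta^k\w\bar\theta^k$. The Chern
connection is given by the unique skew-Hermitian matrix $\Gamma$ of one-forms
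such that
\begin{equation}\label{eq:chern}
(d\theta+\Gamma\w\theta)^{1,1}=0,
\end{equation}
see \cite{Gauduchon}. For a two-form $\psi$ let $\Lambda\psi$ be the sum of
the coefficients of $\theta^k\w\bar\theta^k$, $1\leq k\leq n$. With
$\Omega=d\Gamma+\Gamma\w\Gamma$ we put
\[
r=\Lambda\Omega,\qquad \gamma=i\tr\Omega .
\]
The Hermitian matrix $r$ defines a section of the bundle $H$ of symmetric
endomorphisms commuting with $J$, while the closed form $\gamma$ represents
$2\pi c_1$. Traces are complex traces, and $r_0$ denotes the trace-free part
of $r$. On a K\"ahler manifold $r$ is the Ricci endomorphism.

In dimension four, $r_0$ is a Riemannian object as soon as $\omega$ is
closed. Write $\Ric_0'$ for the $J$-invariant part of the trace-free Ricci
tensor.

\begin{lema}\label{lem:ric}
On an almost K\"ahler $4$-manifold $r_0=\Ric_0'$. In particular, the
structure is second Chern--Einstein if and only if \eqref{eq:half} holds.
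\end{lema}

\begin{proof}
Let $\nabla^g$ be the Levi-Civita connection. By \cite[lemma 3.1]{CN} the
curvature of $\nabla^g+\frac12(\nabla^gJ)J$, seen as a map
$\Lambda^2\to\Lambda^-\oplus\R\omega$, is
\[
\widetilde R=W^-+\tfrac{s}{12}\Id_{\Lambda^-}+\tfrac12\Ric_0^-
+\tfrac12\,\widetilde\gamma_1\otimes\omega .
\]
Here $W^-$ is the anti-selfdual Weyl tensor, $\widetilde\gamma_1$ is the first
Chern form, and $\Ric_0^-(F)$ is the anti-selfdual part of the
anti-commutator $\{\Ric_0,F\}$. When $d\omega=0$ this connection is the Chern
connection \cite{Gauduchon}, so $\widetilde R(\omega)=g(rJ\cdot,\cdot)$.
Taking anti-selfdual parts gives $r_0J=\frac12\{\Ric_0,J\}=\Ric_0'J$.
\end{proof}

\subsection{Operators of quadratic type}
Let $S,V$ be Euclidean vector bundles over a Riemannian manifold, with metric
connections $\nabla$. We say that $\cE:\Gamma(S)\to\Gamma(V)$ is \emph{of
quadratic type} if
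\begin{equation}\label{eq:qt}
\cE(h)=a(h)(\nabla^2h)+q(h)(\nabla h,\nabla h)+a_1(h)(\nabla h)+a_0(h),
\end{equation}
where $a(h),a_1(h)$ are linear, $q(h)$ is bilinear, and all four coefficients
are smooth functions on the total space of $S$. Let $\dot a[E]$ be the
derivative of $a$ at $0\in S_p$ in the direction $E\in S_p$. For
$\xi\in T_p^*M$ define
\begin{equation}\label{eq:sigmaQ}
\begin{split}
\sigma_\xi(E)&=a(0)(\xi\otimes\xi\otimes E),\\
Q_\xi(E)&=q(0)(\xi\otimes E,\xi\otimes E)-\dot a[E](\xi\otimes\xi\otimes E).
\end{split}
\end{equation}
The first map is the symbol of the linearisation at $h=0$. The second
measures the average effect of a small, fast wave with covector $\xi$ and
polarisation $E$. We denote by $\cC_p\subseteq V_p$ the convex cone of all
finite sums of vectors
\[
Q_\xi(E),\qquad \xi\neq0,\quad \sigma_\xi(E)=0 .
\]
Neither $\sigma$ nor $\cC$ depends on $a_1$ or $a_0$.

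To bring $r$ into this form, fix an almost Hermitian structure $(g,J)$. Each
section $h$ of $\End(TM)$ gives a new one,
\[
g_h=g(e^h\cdot,e^h\cdot),\qquad J_h=e^{-h}Je^h,
\]
with unitary coframe $\theta\circ e^h$. Set
\[
\cR(h)=e^h\,r(g_h,J_h)\,e^{-h}\in\Gamma(H).
\]
The matrix of $\cR(h)$ for $\theta$ is the matrix of $r(g_h,J_h)$ for
$\theta\circ e^h$.

\begin{lema}\label{lem:qt}
The operator $\cR$ is of quadratic type. In a unitary coframe, its maps
$\sigma$ and $Q$ at any point coincide with those of flat $\C^n$.
\end{lema}

\begin{proof}
Use the real coframe $\vartheta$ underlying $\theta$ to regard $G=e^h$ as a
matrix-valued function. Then $d(G\vartheta)=dG\w\vartheta+G\,d\vartheta$. By
\eqref{eq:chern}, the components of the new connection matrix in the coframe
$G\vartheta$ are universal linear combinations of the components of
$d(G\vartheta)$. Hence they are affine in the first derivatives of $h$, and
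the part containing those derivatives is the same as if $d\vartheta=0$.
Forming $d\Gamma+\Gamma\w\Gamma$ gives \eqref{eq:qt}. The form $d\vartheta$
only enters $a_1$ and $a_0$, and so does the difference between $\nabla$ and
differentiation along the frame.
\end{proof}

\section{Structures depending on one variable}\label{sec:one}

\noindent
By lemma \ref{lem:qt} we may work on $\C^n$, with a constant unitary coframe
$\theta$. Up to scale, every non-zero covector has the form
\[
\xi=dx=\theta^1+\bar\theta^1
\]
for a suitable choice of $\theta$ and a linear function $x$. We write $e_{jk}$
for the elementary $n\times n$ matrices.

\begin{lema}\label{lem:one}
Let $E$ be a real endomorphism of $\C^n$, with
$\theta\circ E=A\theta+B\bar\theta$. Put
\[
C_l=Be_{l1}-\delta_{l1}A,\qquad c_l=\overline{A_{l1}-B_{l1}},
\qquad 1\leq l\leq n.
\]
Then, for the operator $\cR$,
\begin{itemize}
\item[(i)] $\sigma_\xi(E)=C_1+C_1^*$;
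\item[(ii)] if $\xi\circ E=0$, then
$Q_\xi(E)=\sum_l\bigl(c_lC_l+\bar c_lC_l^*+[C_l,C_l^*]\bigr)$.
\end{itemize}
\end{lema}

\begin{proof}
Take $h=f(x)E$. The new coframe $\eta=\theta\circ e^h$ satisfies
\[
d\eta=f'\,dx\w(A\eta+B\bar\eta).
\]
Assume first $\xi\circ E=0$, so that $dx=\eta^1+\bar\eta^1$. Then
\[
(d\eta)^{1,1}=f'(\bar\eta^1\w A\eta+\eta^1\w B\bar\eta)
=-f'\sum_l\bar\eta^l\w C_l\eta ,
\]
and \eqref{eq:chern} gives
$\Gamma=f'\sum_l(C_l\bar\eta^l-C_l^*\eta^l)$. Next,
\begin{gather*}
\Lambda(dx\w\bar\eta^l)=\delta_{l1},\qquad
\Lambda(dx\w\eta^l)=-\delta_{l1},\\
\Lambda\, d\bar\eta^l=f'c_l,\qquad \Lambda\, d\eta^l=-f'\bar c_l,\qquad
\Lambda(\Gamma\w\Gamma)=(f')^2\sum_l[C_l,C_l^*].
\end{gather*}
Therefore
\begin{equation}\label{eq:one}
\cR(fE)=f''(C_1+C_1^*)
+(f')^2\sum_l\bigl(c_lC_l+\bar c_lC_l^*+[C_l,C_l^*]\bigr).
\end{equation}
The values of $f,f',f''$ at a point are arbitrary. Comparison with
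\eqref{eq:qt} shows that $a(fE)(\xi\otimes\xi\otimes E)=C_1+C_1^*$ does not
depend on $f$. So the term $\dot a$ in \eqref{eq:sigmaQ} vanishes, and both
claims follow.

For general $E$ the form $dx-\eta^1-\bar\eta^1$ is of first order in $f$.
Then \eqref{eq:one} still holds modulo terms of second order in $f$ and its
derivatives, which proves (i).
\end{proof}

For linear $f$ these are almost abelian structures, of the kind examined in
dimension four in \cite{BL}. We need two choices of $E$. Both require
$n\geq2$ and satisfy $\xi\circ E=0$.

\begin{ex}[Twists]\label{ex:twist}
Let $A=0$ and $B=e_{22}$. The fundamental form is unchanged, and the complex
structure of the second co-ordinate plane varies with $x$, as in the twisted
products of \cite{CN}. The only non-zero $C_l$ is $C_2=e_{21}$, and all $c_l$
vanish. Hence
\[
\sigma_\xi(E)=0,\qquad Q_\xi(E)=e_{22}-e_{11}.
\]
\end{ex}

\begin{ex}[Shears]\label{ex:shear}
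For $b\in\R$ let $A=-B=b\,e_{12}+e_{21}$. When $b=-1$ the endomorphism $E$ is
skew, so the metric stays flat and $J$ rotates with $x$, as in
\cite[theorem 5.1]{CN}. For any $b$ we have
\[
C_1=-b\,e_{12}-2e_{21},\qquad C_2=-b\,e_{11},\qquad c_2=2,
\]
and the remaining $C_l,c_l$ are zero. Hence
\begin{gather*}
\sigma_\xi(E)=-(b+2)(e_{12}+e_{21}),\\
Q_\xi(E)=(b^2-4)(e_{11}-e_{22})-4b\,e_{11}.
\end{gather*}
\end{ex}

\begin{pro}\label{pro:cones}
Let $(M^{2n},g,J)$ be almost Hermitian, $n\geq2$. The operators $\cR$ and
$\tr\cR$ have surjective symbol at every $\xi\neq0$. At each point $p$,
\begin{itemize}
\item[(i)] the cone of $\tr\cR$ is $\R$;
\item[(ii)] the cone of $\cR$ contains every element of $H_p$ with
non-negative trace.
\end{itemize}
\end{pro}

\begin{proof}
For $B=0$ and $A$ Hermitian, lemma \ref{lem:one} gives $\sigma_\xi(E)=-2A$.
So both symbols are onto.

(i) Every shear has $\tr\sigma_\xi(E)=0$, and $\tr Q_\xi(E)=-4b$ is
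arbitrary.

(ii) Example \ref{ex:twist} applies in every unitary coframe. After permuting
the indices we obtain all matrices $e_{jj}-e_{kk}$, and hence all real
diagonal matrices of trace zero. By diagonalisation the cone contains all
trace-free elements of $H_p$. Finally, the shear with $b=-2$ has
$\sigma_\xi(E)=0$ and $Q_\xi(E)=8e_{11}$, which has positive trace.
\end{proof}

\section{Exact solutions from oscillations}\label{sec:osc}

\noindent
This section is independent of almost Hermitian geometry.

\begin{teo}\label{thm:abstract}
Let $\cE:\Gamma(S)\to\Gamma(V)$ be of quadratic type on a closed manifold
$M$. Suppose that
\begin{itemize}
\item[(i)] $\sigma_\xi$ is surjective for every $\xi\neq0$;
\item[(ii)] $-\cE(0)_p$ lies in the interior of $\cC_p$ for every $p\in M$.
\end{itemize}
Then there is a sequence of smooth solutions of $\cE(h)=0$ that is bounded in
$C^1$ and tends to zero in $C^0$.
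\end{teo}

Let $L$ be the linearisation of $\cE$ at zero, and $L^*$ its formal adjoint.
We will build $h$ from a single unknown section $X$ of $V$. It enters through
the correction $L^*X$, and also through the amplitudes of finitely many
waves. These two contributions add up to $(LL^*+\mu^4)X$ with $\mu$ large,
and this operator is invertible even when $L$ is not onto.

\subsection{Two preliminary lemmas}
We keep the assumptions of theorem \ref{thm:abstract}.

\begin{lema}\label{lem:waves}
There are functions $\phi_1,\dots,\phi_N$ on $M$ and sections
$E_1,\dots,E_N$ of $S$ with the following properties, where $\xi_j=d\phi_j$,
$K_j=\supp E_j$ and $Q_j=Q_{\xi_j}(E_j)$.
\begin{itemize}
\item[(i)] $\xi_j\neq0$ on $K_j$, and $\sigma_{\xi_j}(E_j)=0$;
\item[(ii)] $\xi_j\pm\xi_k\neq0$ on $K_j\cap K_k$ for $j\neq k$;
\item[(iii)] the $Q_j$ span $V$ at every point, and
$\frac12\sum_jQ_j=-\cE(0)$.
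\end{itemize}
\end{lema}

\begin{proof}
Fix $p$. As $\cC_p$ has interior points, finitely many of its generators span
$V_p$. Subtracting a small positive multiple of their sum from $-\cE(0)_p$
leaves us in $\cC_p$. Hence
\[
-\cE(0)_p=\tfrac12\sum_it_i\,Q_{\xi_i}(E_i),\qquad t_i>0,
\]
where $\xi_i\neq0$, $\sigma_{\xi_i}(E_i)=0$, and the summands span $V_p$.

Extend each $\xi_i$ to an exact form $d\phi_i$ on $M$. Near $p$ the kernel of
$\sigma_{d\phi_i}$ is a vector bundle, by surjectivity, so $E_i$ extends to a
local section of it. The spanning property is open. Therefore the displayed
identity holds near $p$ with smooth positive functions $t_i$.

Cover $M$ by finitely many such neighbourhoods, and choose cut-off functions
$\chi$ supported in them with $\sum\chi^2=1$. Since $Q_\xi$ is quadratic, the
sections $\chi\sqrt{t_i}\,E_i$ satisfy (i) and (iii).

Replacing $(\phi_j,E_j)$ by $(t\phi_j,t^{-1}E_j)$, for a constant $t>0$, does
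not change $Q_j$. We can thus arrange inductively that
$\min_{K_k}|\xi_k|>\max_{K_j}|\xi_j|$ for $j<k$, which gives (ii).
\end{proof}

Fix $\alpha=\frac1{10}$ and let $\|\cdot\|_\alpha$ be the $C^{0,\alpha}$ norm.
For a positive integer $\mu$ and $X\in C^{4,\alpha}(V)$ put
\begin{equation}\label{eq:jets}
u_i=\mu^{4-i}\nabla^iX\quad(0\leq i\leq4),\qquad
\|X\|_*=\sum_{i=0}^4\|u_i\|_\alpha .
\end{equation}
The next estimate is proved by Agmon's device of adding a variable
\cite{Agmon}.

\begin{lema}\label{lem:res}
The operator $LL^*+\mu^4:C^{4,\alpha}(V)\to C^{0,\alpha}(V)$ is invertible,
and
\[
\|X\|_*\leq C\mu^\alpha\,\|(LL^*+\mu^4)X\|_\alpha
\]
with $C$ independent of $\mu$.
\end{lema}

\begin{proof}
The principal symbol $\sigma_\xi\sigma_\xi^*$ of $LL^*$ is positive definite.
Being self-adjoint and non-negative, $LL^*$ becomes invertible when $\mu^4$
is added.

On $M\times\R/2\pi\mathbb Z$ the operator $LL^*+\partial_t^4$ is elliptic as
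well, and its kernel consists of sections independent of $t$. The section
$X\cos\mu t$ is $L^2$-orthogonal to this kernel. With $f=(LL^*+\mu^4)X$, the
Schauder estimate \cite{DN} gives
\[
\|X\cos\mu t\|_{C^{4,\alpha}}\leq C\|f\cos\mu t\|_\alpha
\leq C'\mu^\alpha\|f\|_\alpha .
\]
On one of the slices $t=0$, $t=\pi/(2\mu)$, the derivative
$\nabla^i\partial_t^{4-i}(X\cos\mu t)$ equals $\pm u_i$. The estimate
follows.
\end{proof}

\subsection{The Ansatz}
Let $\eps$ be the reciprocal of a large integer, and $\mu=\eps^{-3}$. A
\emph{profile} is a section $W(p,\tau)$ of $S$ or $V$ depending on angles
$\tau\in\T^N=(\R/2\pi\mathbb Z)^N$. It defines the oscillating section
\[
W^\eps(p)=W\bigl(p,\eps^{-5}\phi_1(p),\dots,\eps^{-5}\phi_N(p)\bigr).
\]
Write $\partial=\sum_j\xi_j\otimes\partial/\partial\tau_j$, and let $\nabla$
act on profiles at fixed $\tau$. Then
\begin{equation}\label{eq:chain}
\begin{split}
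\nabla(W^\eps)&=(\eps^{-5}\partial W+\nabla W)^\eps,\\
L(W^\eps)&=(\eps^{-10}L_2W+\eps^{-5}L_1W+LW)^\eps .
\end{split}
\end{equation}
Here $L_2=a(0)\circ\partial^2$, while $L_1$ has order at most one in $p$. The
coefficients of $L_1$ and $L_2$ depend neither on $\tau$ nor on $\eps$.

Call a profile \emph{non-resonant} if it is a real sum of terms
$F_m(p)e^{im\cdot\tau}$, where $m\cdot\tau$ is one of
\[
\pm\tau_j,\qquad \pm2\tau_j,\qquad \pm\tau_j\pm\tau_k\quad(j\neq k),
\]
and $F_m$ is supported in $K_m=\bigcap_{m_j\neq0}K_j$. The operators $L$,
$L_1$, $L_2$ send non-resonant profiles to non-resonant profiles. By lemma
\ref{lem:waves} the form $\xi_m=\sum_jm_j\xi_j$ has no zeros on $K_m$, and
$L_2$ acts on the mode $m$ as $-\sigma_{\xi_m}$. Hence
\[
\cI\Bigl(\sum_mF_me^{im\cdot\tau}\Bigr)
=-\sum_m\sigma_{\xi_m}^*(\sigma_{\xi_m}\sigma_{\xi_m}^*)^{-1}F_m\,
e^{im\cdot\tau}
\]
is a right inverse of $L_2$ on non-resonant profiles. It involves no
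derivatives.

As the $Q_j$ span $V$, there are sections $\nu_j$ of $V^*$ with
$y=\frac12\sum_j\nu_j(y)Q_j$ for all $y\in V$. Choose $\delta>0$ so that
$|\nu_j(y)|\leq\frac12$ whenever $|y|\leq2\delta$. Given $X$ with
$\|X\|_*\leq\delta$, put $y=\mu^4X=u_0$ and
\[
W_1=\sum_j\sqrt{1+\nu_j(y)}\;\cos\tau_j\,E_j .
\]
Then $L_2W_1=0$. The functions $\sin^2$ and $\cos^2$ have mean $\frac12$, so
\eqref{eq:sigmaQ} and lemma \ref{lem:waves} (iii) give
\begin{equation}\label{eq:mean}
\begin{split}
\dot a[W_1](\partial^2W_1)+q(0)(\partial W_1,\partial W_1)
&=\tfrac12\sum_j\bigl(1+\nu_j(y)\bigr)Q_j+F\\
&=-\cE(0)+y+F .
\end{split}
\end{equation}
The profile $F$ is non-resonant, and it depends smoothly on $y$ but not on
the derivatives of $y$. Now define
\[
W_2=-\cI(L_1W_1+F),\qquad W_3=-\cI(LW_1+L_1W_2),
\]
and finally
\begin{equation}\label{eq:ansatz}
h(X)=\bigl(\eps^5W_1+\eps^{10}W_2+\eps^{15}W_3\bigr)^\eps+L^*X .
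\end{equation}
Since $W_k$ involves at most $k-1$ derivatives of $X$, the section $h(X)$ is
of class $C^{2,\alpha}$.

To describe the error we use the symbol $O(\eps^k)$ in a strong sense. It
stands for an expression
\[
\eps^k\,\Psi(p,\tau,\eps,u_0,\dots,u_4),
\]
evaluated at $\tau_j=\eps^{-5}\phi_j(p)$ and at the $u_i$ of
\eqref{eq:jets}, where $\Psi$ is a fixed function, independent of $X$, that
is smooth for $|u_i|\leq\delta$ and $\eps\geq0$.

\begin{pro}\label{pro:error}
The section $h=h(X)$ satisfies
\begin{equation}\label{eq:size}
\nabla^ih=\eps^{5-5i}\bigl((\partial^iW_1)^\eps+O(\eps)\bigr),
\qquad i=0,1,2,
\end{equation}
and
\begin{equation}\label{eq:error}
\cE(h)=(LL^*+\mu^4)X+O(\eps).
\end{equation}
\end{pro}

\begin{proof}
We have $\nabla^iy=\eps^{-3i}u_i$, so each derivative falling on $y$ costs a
factor $\eps^{-3}$. By the chain rule,
\begin{equation}\label{eq:Wk}
(\nabla^iW_k)^\eps=O(\eps^{-3(k-1+i)}),\qquad 0\leq i\leq2,\quad
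1\leq k\leq3,
\end{equation}
and the same holds after any number of $\tau$-derivatives. By
\eqref{eq:chain}, the $i$-th derivative of the first summand in
\eqref{eq:ansatz} is therefore
$\eps^{5-5i}(\partial^iW_1)^\eps+O(\eps^{7-5i})$. Moreover
$\nabla^jX=\eps^{12-3j}u_j$, so that $\nabla^iL^*X=O(\eps^{6-3i})$. This
proves \eqref{eq:size}.

For the linear part of $\cE$, collect powers of $\eps$ in \eqref{eq:chain}.
The definitions of $W_2$ and $W_3$ give
\[
Lh=LL^*X+\bigl(-F+\eps^{10}(LW_2+L_1W_3)+\eps^{15}LW_3\bigr)^\eps .
\]
By \eqref{eq:Wk} the last two terms are $O(\eps^{10-9})$ and
$O(\eps^{15-12})$. Thus
\begin{equation}\label{eq:lin}
Lh=LL^*X-F^\eps+O(\eps).
\end{equation}

Taylor's formula applied to the coefficients in \eqref{eq:qt} yields
\[
\cE(h)=\cE(0)+Lh+\dot a[h](\nabla^2h)+q(0)(\nabla h,\nabla h)+Z .
\]
The remainder $Z$ is a sum of terms of the types
$h\cdot h\cdot\nabla^2h$, $h\cdot\nabla h\cdot\nabla h$, $h\cdot\nabla h$ and
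$h\cdot h$, with coefficients depending smoothly on $h$. By \eqref{eq:size}
we have $Z=O(\eps^5)$. By \eqref{eq:size} and \eqref{eq:mean},
\[
\dot a[h](\nabla^2h)+q(0)(\nabla h,\nabla h)=-\cE(0)+y+F^\eps+O(\eps).
\]
Adding this to \eqref{eq:lin} and recalling $y=\mu^4X$ gives
\eqref{eq:error}.
\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of theorem \ref{thm:abstract}]
Write the error in \eqref{eq:error} as $\eps\Psi(X)$. We must solve
\begin{equation}\label{eq:fix}
X=-\eps\,(LL^*+\mu^4)^{-1}\Psi(X)
\end{equation}
in the closed ball $\|X\|_*\leq\delta$ of $C^{4,\alpha}(V)$.

On this ball the $u_i$ are bounded in $C^{0,\alpha}$ uniformly in $\eps$,
whereas the angles $\eps^{-5}\phi_j$ have Lipschitz constant at most
$C\eps^{-5}$. Hence any fixed smooth function of $(p,\tau,\eps,u)$, evaluated
along $X$, has $C^{0,\alpha}$ norm at most $C\eps^{-5\alpha}$. Apply this to
$\Psi$, and to $\partial\Psi/\partial u$ along the segment joining two points
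$X,X'$ of the ball. We obtain
\[
\|\Psi(X)\|_\alpha\leq C\eps^{-5\alpha},\qquad
\|\Psi(X)-\Psi(X')\|_\alpha\leq C\eps^{-5\alpha}\|X-X'\|_* .
\]
Lemma \ref{lem:res} costs a further factor $\eps^{-3\alpha}$. So the norm and
the Lipschitz constant of the right-hand side of \eqref{eq:fix} are both at
most $C\eps^{1-8\alpha}=C\eps^{1/5}$. For small $\eps$ it is a contraction of
the ball, and its fixed point $X$ satisfies $\cE(h(X))=0$.

This $X$ is a $C^{4,\alpha}$ solution of the fourth-order system
$(LL^*+\mu^4)X+\eps\Psi(X)=0$, which is smooth in all its arguments. Since
$u_4=\nabla^4X$, the linearised system has principal symbol
\[
\sigma_\xi\sigma_\xi^*
+\eps\,\frac{\partial\Psi}{\partial u_4}(\xi^{\otimes4}\otimes\,\cdot\,).
\]
The derivative of $\Psi$ is bounded independently of $\eps$, so this symbol
is invertible for small $\eps$ and all $\xi\neq0$. Difference quotients and
the Schauder estimates for elliptic systems \cite{DN} now show that $X$ is
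smooth, and then so is $h(X)$. Finally \eqref{eq:size} gives
$|h|\leq C\eps^5$ and $|\nabla h|\leq C$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{sec:proof}

\noindent
The cone of $\cR$ is only known to contain a half-space, so we first lower
the trace of $r$ and then solve the full equation.

\begin{proof}[Proof of theorem \ref{main}]
Let $\mathcal U$ be an open $C^0$-neighbourhood of $(g_0,J_0)$. With
$(g_0,J_0)$ as background, consider the scalar operator
\[
\cE_1(h)=\tr\cR(h)-n\lambda+1,\qquad h\in\Gamma(\End(TM)).
\]
By lemma \ref{lem:qt} and proposition \ref{pro:cones} (i) it is of quadratic
type, its symbol is surjective, and its cone is $\R$. Theorem
\ref{thm:abstract} provides a structure $(g_1,J_1)\in\mathcal U$ with
\[
\tr r(g_1,J_1)=n\lambda-1 .
\]

Now take $(g_1,J_1)$ as background, and let
\[
\cE_2(h)=\cR(h)-\lambda\,\Id .
\]
Again the symbol is surjective. The section $-\cE_2(0)$ has trace $1$, so by
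proposition \ref{pro:cones} (ii) it lies in the interior of the cone at every
point. Theorem \ref{thm:abstract} gives solutions of $\cE_2(h)=0$ as
$C^0$-small as we like. For small enough $h$ the resulting structure belongs
to $\mathcal U$, and it satisfies $r=e^{-h}\cR(h)e^h=\lambda\,\Id$.
\end{proof}

Three remarks complete the picture. The bound on the dimension is necessary:
for $n=1$ the endomorphism $r$ is the Gau\ss\ curvature, which is subject to
the Gau\ss--Bonnet theorem.

The solutions in theorem \ref{thm:abstract} tend to zero in $C^{0,\beta}$ for
every $\beta<1$, by interpolation, so theorem \ref{main} holds for these
topologies too. It fails for the $C^1$ topology. Indeed, integrating the
first term of \eqref{eq:qt} by parts shows that $\cE(h_k)\to\cE(0)$ as
distributions whenever $h_k\to0$ in $C^1$. A smooth $C^1$-limit of solutions
with given $\lambda$ is therefore a solution.

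Lastly, the right-hand side of \eqref{eq:sce} matters only through the
coefficient $a_0$. The same two steps solve $g(rJ\cdot,\cdot)=\psi^{1,1}$ for
any given real two-form $\psi$, the type being taken with respect to the
unknown $J$.

\section{Four-manifolds with a fixed fundamental form}\label{sec:four}

\noindent
We now restrict $h$ to the subbundle $S_\omega\subset\End(TM)$ of symmetric
endomorphisms anti-commuting with $J$. These lie in the symplectic Lie
algebra of $\omega$, so $(g_h,J_h)$ still has fundamental form $\omega$. In
the notation of lemma \ref{lem:one} they are characterised by $A=0$ and
$B=B^T$.

\subsection{The trace-free equation}
\begin{proof}[Proof of theorem \ref{main4}]
Fix an $\omega$-compatible $J$ as background, and let $\cE(h)$ be the
trace-free part of $\cR(h)$, for $h\in\Gamma(S_\omega)$. This is an operator
of quadratic type, with values in the rank-three bundle $H_0$ of trace-free
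elements of $H$. By lemma \ref{lem:one} (i) the symbol of $\cR$ on $S_\omega$
is
\begin{equation}\label{eq:symbol4}
Be_{11}+(Be_{11})^*=
\begin{pmatrix}2\operatorname{Re}B_{11}&\overline{B_{21}}\\ B_{21}&0
\end{pmatrix}.
\end{equation}
Its trace-free part is an arbitrary element of $H_0$, so $\cE$ has surjective
symbol.

The twists of example \ref{ex:twist} belong to $S_\omega$. Every element of
$H_0$ is a non-negative multiple of $e_{22}-e_{11}$ in a suitable unitary
coframe, so the cone of $\cE$ is all of $H_0$. Theorem \ref{thm:abstract} now
gives arbitrarily $C^0$-small $h$ for which $(g_h,J_h)$ has $r_0=0$. The last
assertion of the theorem is lemma \ref{lem:ric}.
\end{proof}

For an almost K\"ahler $4$-manifold the Riemannian Einstein equation splits
into \eqref{eq:half} and the $J$-invariance of the Ricci tensor. The
conjecture of Goldberg predicts that together they force a compact manifold
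to be K\"ahler, and Blair and Ianu\c s asked whether the second condition
alone does; see the survey \cite{AD}. Theorem \ref{main4} shows that the
first condition alone places no restriction on the symplectic manifold.

\subsection{The Einstein factor}
On most symplectic $4$-manifolds the factor becomes constant after a
conformal change. The argument is the usual one for the Chern scalar
curvature, cf. \cite{LU}.

\begin{coro}\label{cor:conf}
Let $(M^4,\omega)$ be closed and symplectic, with $c_1\cdot[\omega]\leq0$.
Then there are a function $u$ and an almost Hermitian structure with
fundamental form $e^{2u}\omega$ such that $r=\lambda\,\Id$, where $\lambda$ is
a constant with the sign of $c_1\cdot[\omega]$.
\end{coro}

\begin{proof}
By theorem \ref{main4} there is a compatible $J$ with $r=f\,\Id$. Since
$\gamma\w\omega=f\omega^2$, the mean value $\bar f$ of $f$ has the sign of
$c_1\cdot[\omega]$. Replacing $\theta$ by $e^u\theta$ adds
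$(\partial u-\bar\partial u)\,\Id$ to $\Gamma$, where $\partial u$ and
$\bar\partial u$ are the $(1,0)$ and $(0,1)$ parts of $du$. As $d\omega=0$, it
changes $r$ into $e^{-2u}(f+\Delta u)\,\Id$, with $\Delta=d^*d$.

Choose $u_0$ with $\Delta u_0+f=\bar f$. If $\bar f=0$ take $u=u_0$. If
$\bar f<0$ take $u=u_0+v$, where
\[
\Delta v+\bar f=\bar f\,e^{2u_0+2v}.
\]
The constants $-\max u_0$ and $-\min u_0$ are an ordered pair of sub- and
supersolutions, so a smooth solution $v$ exists. In both cases
$\lambda=\bar f$.
\end{proof}

The hypothesis holds whenever $M$ is neither rational nor ruled \cite{Liu}.

Formula \eqref{eq:symbol4} also shows where the method stops. With $\omega$
fixed, the lower right $(n-1)\times(n-1)$ block of the symbol of $\cR$
vanishes in every dimension. For $n=2$ this leaves the trace-free equation
underdetermined elliptic, but not the equation with prescribed $\lambda$. For
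$n\geq3$ neither of the two is. We leave open whether every closed symplectic
manifold admits a compatible solution of \eqref{eq:sce} with constant
$\lambda$, and, in dimension six and higher, whether it admits one at all.

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues
of general elliptic boundary value problems}, Comm. Pure Appl. Math.
\textbf{15} (1962), 119--147.

\bibitem{ACS} D.~Angella, S.~Calamai, C.~Spotti, \emph{Remarks on
Chern--Einstein Hermitian metrics}, Math. Z. \textbf{295} (2020), 1707--1722.

\bibitem{AD} V.~Apostolov, T.~Dr\u aghici, \emph{The curvature and the
integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun.
\textbf{35} (2003), 25--53; arXiv:math/0302152.

\bibitem{BL} G.~Barbaro, M.~Lejmi, \emph{Second Chern--Einstein metrics on
four-dimensional almost-Hermitian manifolds}, Complex Manifolds \textbf{10}
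(2023), doi:10.1515/coma-2022-0150.

\bibitem{Burnett} G.~A.~Burnett, \emph{The high-frequency limit in general
relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{CN} S.~G.~Chiossi, P.-A.~Nagy, \emph{Systems of symplectic forms on
four-manifolds}, arXiv preprint, February 2011.

\bibitem{DN} A.~Douglis, L.~Nirenberg, \emph{Interior estimates for elliptic
systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8}
(1955), 503--538.

\bibitem{FM} A.~E.~Fischer, J.~E.~Marsden, \emph{Deformations of the scalar
curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{Gauduchon} P.~Gauduchon, \emph{Hermitian connections and Dirac
operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

\bibitem{GI} P.~Gauduchon, S.~Ivanov, \emph{Einstein--Hermitian surfaces and
Hermitian Einstein--Weyl structures in dimension $4$}, Math. Z. \textbf{226}
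(1997), 317--326.

\bibitem{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer,
1986.

\bibitem{Gunther} M.~G\"unther, \emph{On the perturbation problem associated
to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom.
\textbf{7} (1989), 69--77.

\bibitem{KS} J.~Kim, C.~Sung, \emph{Scalar curvature functions of
almost-K\"ahler metrics}, arXiv:1409.4004.

\bibitem{LS} M.~Lejmi, X.~S.~Shen, \emph{Canonical almost-K\"ahler metrics
dual to general plane-fronted wave Lorentzian metrics}, arXiv:2208.00026.

\bibitem{LU} M.~Lejmi, M.~Upmeier, \emph{Integrability theorems and
conformally constant Chern scalar curvature metrics in almost Hermitian
geometry}, arXiv:1703.01323.

\bibitem{Liu} A.-K.~Liu, \emph{Some new applications of general wall crossing
formula, Gompf's conjecture and its applications}, Math. Res. Lett.
\textbf{3} (1996), 569--585.

\bibitem{Lohkamp} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math.
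Ann. \textbf{313} (1999), 385--407.

\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2)
\textbf{60} (1954), 383--396.

\bibitem{Podesta} F.~Podest\`a, \emph{Homogeneous Hermitian manifolds and
special metrics}, Transform. Groups \textbf{23} (2018), 1129--1147.

\bibitem{ST} J.~Streets, G.~Tian, \emph{Hermitian curvature flow}, J. Eur.
Math. Soc. \textbf{13} (2011), 601--634.

\bibitem{Yang} X.~Yang, \emph{RC-positivity, rational connectedness and Yau's
conjecture}, Camb. J. Math. \textbf{6} (2018), 183--212.

\end{thebibliography}

\end{document}
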